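\documentclass[prd,onecolumn,aps,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{The Stability Threshold for Sudden Cosmological Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A fluid with $|P|\propto|\rho-\rho_s|^{-\alpha}$ drives a Friedmann universe to a sudden singularity, at which the scale factor contains a term $(t_s-t)^n$ with $n=(\alpha+2)/(\alpha+1)$. We prove that this behaviour is nonlinearly stable in the Einstein--Euler equations, without symmetry, if and only if $n\le3/2$. Stability holds for smooth perturbations when $dP/d\rho>0$ and for analytic perturbations with either sign. For rational $n\le3/2$ the analytic solutions are convergent Puiseux series. For $n>3/2$ any vorticity destroys the Friedmann behaviour, and we find open sets of solutions in which the pressure diverges with exponent $1/2$ in place of $2-n$.
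\end{abstract}

\maketitle

\section{Introduction}

For a homogeneous and isotropic universe with scale factor $a(t)$, curvature $k$, density $\rho$ and pressure $P$, the Einstein equations read ($8\pi G=c=1$)
\begin{equation}
3\,\frac{\dot a^2+k}{a^2}=\rho,\qquad \frac{\ddot a}{a}=-\frac{\rho+3P}{6}.
\end{equation}
Barrow \cite{B04} observed that they admit solutions
\begin{equation}
a(t)=a_0(t)+C(t_s-t)^n,\qquad 1<n<2, \label{barrow}
\end{equation}
with $a_0$ analytic and positive at $t_s$ and $C\neq0$. The density and the expansion rate have finite limits $\rho_s$ and $H_s$, while $P$ diverges like $(t_s-t)^{n-2}$. We assume throughout that $H_s\ne0$.

Barrow, Cotsakis and Tsokaros constructed these sudden singularities by fractional power series, and noted that for $n=3/2$ the limiting equation of state is of Chaplygin form \cite{BCT1} (see also \cite{BCT3}). They then found the leading terms of an inhomogeneous series with nine free functions and no equation of state \cite{BCT2}. Its geodesics were studied in \cite{BC}, and a Brans--Dicke version was given in \cite{BCTr}. Barrow and Lip \cite{BL} found that linear perturbations of (\ref{barrow}) stay bounded for every $n$. These results suggest that all the singularities (\ref{barrow}) are stable. However, the inhomogeneous series are formal, and we know of no earlier existence or nonlinear stability theorem for them.

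Here we treat the nonlinear problem for a barotropic fluid and find a threshold. For $n\le3/2$ we prove that the singularity forms from an open set of Cauchy data on any closed orientable 3-manifold (Theorem 1), and that the Friedmann models are stable. For $n>3/2$ we prove that only irrotational flows can have this behaviour (Theorem 2), and we show what replaces it (Theorem 3).

We use Friedrich's frame equations for a fluid \cite{F,CBY}, with the reciprocal of the enthalpy as time. A matter variable was used in a similar way to synchronise big bang singularities by Beyer and Oliynyk \cite{BO}. Our energy estimate exploits a singular term of favourable sign, as in Oliynyk's Fuchsian method \cite{O}.

\section{Sudden singularities with an equation of state}

For $\rho$ close to $\rho_s$, and on one side of it, we assume
\begin{equation}
P=z^{-\alpha}F(z,z^\alpha),\qquad z=|\rho-\rho_s|,\qquad \alpha>0, \label{eos}
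\end{equation}
where $F$ is analytic near the origin and $P_0=F(0,0)\ne0$. This covers all the models (\ref{barrow}), with
\[
\alpha=\frac{2-n}{n-1},\qquad\text{so that}\qquad n\le\tfrac32\iff\alpha\ge1 .
\]
Indeed, put $y_1=(t_s-t)^{n-1}$ and $y_2=y_1^\alpha$, so that $t_s-t=y_1y_2$. Then $z/y_1$ and $y_2P$ are analytic in $(y_1,y_2)$ and nonzero at the origin, and $(y_1,y_2)\mapsto(z,z^\alpha)$ has an analytic inverse.

We stay so close to $\rho_s$ that $w=\rho+P\ne0$ and $c_s^2=dP/d\rho$ satisfies $|c_s^2|>1$. Let $\ep=\pm1$ be the sign of $c_s^2$. Define the reciprocal enthalpy $\sigma$ by $d\sigma/\sigma=-dP/w$ and $\sigma\sim z^\alpha$. Termwise integration shows that $\sigma/z^\alpha$ is analytic in $(z,z^\alpha)$. Inverting as before, $\rho$ and $\sigma P$ are analytic in $(\sigma,\sigma^{1/\alpha})$, with $\sigma P\to P_0$, and
\begin{equation}
q(\sigma)^2:=\sigma^2|c_s^2|=\sigma^{1-1/\alpha}G(\sigma,\sigma^{1/\alpha}),\qquad G\text{ analytic},\quad G(0,0)=\alpha|P_0|. \label{q}
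\end{equation}
As $\sigma\to0$, $q$ tends to zero if $\alpha>1$, to a positive constant if $\alpha=1$, and to infinity if $\alpha<1$.

Let $u$ be the fluid velocity, $A$ its acceleration, $\chi$ its spatial gradient and $\theta=\tr\chi$. With $D$ the derivative projected orthogonally to $u$, the Euler equations are
\begin{equation}
N:=u(\sigma)=\ep q^2\theta/\sigma,\qquad A=D\sigma/\sigma. \label{euler}
\end{equation}
Thus a future singularity has $\ep=-1$ in an expanding universe and $\ep=+1$ in a contracting one. The signs are reversed for a past singularity.

Let $\Sigma$ be a closed, connected, orientable analytic 3-manifold. We say that a solution has a sudden singularity of \emph{Friedmann type} if its flow lines $x=\text{const}$ fill a region $(0,\sigma_0]\times\Sigma$, with coordinates $(\sigma,x)$, on which $\chi$ and $1/\theta$ are bounded. The proper time $\tau=\int_0^\sigma d\sigma/|N|$ to the singularity is then finite, and $u(\rho)=-w\theta$ shows that $|P|$ is comparable to $\tau^{n-2}$. If $\theta\to\theta_s(x)$, then
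\begin{equation}
P\sim P_0\big[(1+\alpha)|P_0\theta_s(x)|\,\tau\big]^{-\alpha/(1+\alpha)}. \label{rate}
\end{equation}
In a Friedmann model $d\ln a/d\sigma=\ep\sigma/(3q^2)$ is integrable, so every $a_s>0$ with $\rho_s>3k/a_s^2$ gives such a singularity. We take its spatial sections to be compact and orientable.

Near a Friedmann slice the metric $\gamma$ and second fundamental form $K$ may be prescribed freely. The constraints give the values of $\rho+w|v|^2$ and $w(1+|v|^2)^{1/2}v$, where $v$ is the tangential part of $u$, and since $w\neq0$ these determine $\rho$ and $v$.

We use the standard local theory in harmonic gauge \cite{FB,R,T}, which gives existence, geometric uniqueness and continuous dependence on the data in two cases.
\begin{itemize}
\item For $\ep=+1$ it applies to smooth data on a slice that is spacelike for both the light cone and the sound cone. The reduced system is then symmetric hyperbolic. The customary condition $c_s\le1$ is needed only to make the second requirement follow from the first.
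\item For either sign it applies to analytic data on a spacelike, non-characteristic slice, by the Cauchy--Kovalevskaya theorem.
\end{itemize}
For $\ep=-1$ the Euler equations are not hyperbolic, so analytic data are the natural class.

\section{The field equations near the singularity}

Take a Fermi-propagated orthonormal frame $e_0=u$, $e_i$, and write
\[
\nabla_{e_0}e_0=A_ie_i,\quad \nabla_{e_0}e_i=A_ie_0,\quad \nabla_{e_i}e_0=\chi_{ij}e_j,\quad \nabla_{e_i}e_j=\chi_{ij}e_0+\Gamma_{ijl}e_l .
\]
Then $D_if_j=e_if_j-\Gamma_{ijl}f_l$, and similarly for tensors. Fix an analytic frame $X_1,X_2,X_3$ on $\Sigma$. Where $\theta\ne0$ we can use $\sigma$ and the flow-line label $x$ as coordinates, and
\[
e_0=N\partial_\sigma,\qquad e_i=\beta_i\partial_\sigma+e_i^mX_m,\qquad A_i=\beta_i/\sigma .
\]
We rescale the vorticity and the gradient of $\sigma$ by
\[
\chi_{[ij]}=\sigma W_{ij},\qquad \beta_i=q\,b_i=q^2V_i .
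\]
The commutators are $[e_0,e_i]=A_ie_0-\chi_{ij}e_j$ and $[e_i,e_j]=2\chi_{[ij]}e_0+2\Gamma_{[ij]l}e_l$. Applied to the coordinates they give
\begin{equation}
e_0e_i^m=-\chi_{ij}e_j^m,\qquad e_0\beta_i=\sigma^{-1}e_i(\sigma N)-\chi_{ij}\beta_j,\qquad D_{[i}\beta_{j]}=\sigma NW_{ij}. \label{comm}
\end{equation}
Let $E$ and $B$ be the electric and magnetic parts of the Weyl tensor, and let $*$ denote bilinear expressions with constant coefficients. The Ricci identities and the Einstein equations give \cite{F,CBY}
\begin{align}
e_0\chi_{ij}&=\sigma^{-1}D_i\beta_j-\chi_{il}\chi_{lj}-E_{ij}-\tfrac16(\rho+3P)\delta_{ij}, \label{ray}\\
e_i\theta&=D_j\chi_{ij}+2W_{ij}\beta_j, \label{cod}\\
e_0\Gamma&=\chi*\Gamma+\chi*A+(\text{a term linear in }B). \label{gam}
\end{align}
In (\ref{ray}) we used $D_iA_j+A_iA_j=\sigma^{-1}D_i\beta_j$, which is the reason for choosing $\sigma$. The antisymmetric part of (\ref{ray}), together with (\ref{comm}), gives
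\begin{equation}
e_0W=-SW-WS,\qquad S_{ij}=\chi_{(ij)}. \label{vort}
\end{equation}
The Bianchi identities \cite[eqs.~(34), (35)]{MB} have the form
\begin{equation}
e_0E-\operatorname{curl}B=\chi*E+A*B-\tfrac12w\hat S,\qquad
e_0B+\operatorname{curl}E=\chi*B+A*E. \label{bian}
\end{equation}
Here a hat denotes the trace-free part, and $(\operatorname{curl}E)_{ij}=\eta_{ll'(i}D_{|l|}E_{j)l'}$ with $\eta$ the alternating symbol. This pair is a symmetric system for symmetric trace-free $E$ and $B$.

Since $\sigma N=\ep q^2\theta$, the second equation of (\ref{comm}) is equivalent to $e_0V_i=\ep\sigma^{-1}e_i\theta-\chi_{ij}V_j$. We substitute (\ref{cod}) into this, put $D_i\beta_j=D_j\beta_i+2\sigma NW_{ij}$ in (\ref{ray}), and divide both equations by $N$. The result is
\begin{equation}
\begin{aligned}
\partial_\sigma\chi_{ij}-\frac{\ep}{\theta}D_jV_i&=\frac{2\ep qq'}{\theta}V_iV_j+R_{ij},\\
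\partial_\sigma V_i-\frac1{q^2\theta}D_j\chi_{ij}&=\frac2\theta W_{ij}V_j-\frac1N\chi_{ij}V_j,
\end{aligned}\label{Vform}
\end{equation}
where $R_{ij}=2W_{ij}-N^{-1}[\chi_{il}\chi_{lj}+E_{ij}+\frac16(\rho+3P)\delta_{ij}]$. In terms of $b=qV$ the same equations are
\begin{equation}
\begin{aligned}
\partial_\sigma\chi_{ij}-\frac{\ep}{q\theta}D_jb_i&=\frac{q'}{q}\,\frac{\ep b_ib_j}{\theta}+R_{ij},\\
\partial_\sigma b_i-\frac1{q\theta}D_j\chi_{ij}&=\frac{q'}{q}\,b_i+\frac2\theta W_{ij}b_j-\frac1N\chi_{ij}b_j .
\end{aligned}\label{bform}
\end{equation}
We complete either pair with the first equation of (\ref{comm}) and with (\ref{gam})--(\ref{bian}), all divided by $N$, using
\begin{equation}
\frac1N=\frac{\ep\sigma}{q^2\theta},\qquad \frac{A_i}{N}=\frac{\ep V_i}{\theta},\qquad \frac{e_i}{N}=\frac{\ep\sigma}{\theta}\big(V_i\partial_\sigma+q^{-2}e_i^mX_m\big). \label{coef}
\end{equation}
This gives closed systems for $\tilde U=(Y,V)$ and for $U=(Y,b)$, where $Y=(e_i^m,\Gamma,W,\chi,E,B)$. In them $W$ is treated as an unknown independent of $\chi$.

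The operators $D_j$ contain $\partial_\sigma$. In (\ref{Vform}) the $\sigma$-derivatives occur in the combinations
\[
\partial_\sigma\chi_{ij}-\ep q^2\theta^{-1}V_j\partial_\sigma V_i,\qquad \partial_\sigma V_i-\theta^{-1}V_j\partial_\sigma\chi_{ij},
\]
and solving for them requires only division by $1-\ep|b|^2/\theta^2$. In (\ref{bian}) their matrix is the identity plus a term linear in $\sigma V/\theta$. Hence, for $|b/\theta|<1$,
\begin{equation}
\partial_\sigma\tilde U=L^m(\sigma,\tilde U)X_m\tilde U+L(\sigma,\tilde U). \label{normal}
\end{equation}
Each term of $L^m$ and $L$ is one of the factors $1$, $q^{-2}$, $qq'$ times a rational function of $\tilde U$, $\sigma$, $q^2$, $\rho$ and $\sigma P$. Terms containing $X_mV$ carry the factor $1$.

For $\alpha\ge1$, equation (\ref{q}) shows that $q$ is bounded and that, for some $\delta>0$,
\begin{equation}
\ell(\sigma):=1+q^{-2}+|q'|\le C\sigma^{\delta-1},\qquad q'/q\ge-C. \label{ell}
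\end{equation}
So the coefficients of (\ref{normal}) are integrable at $\sigma=0$. When $\alpha=1$ they are analytic there.

\section{Stable singularities for $n\le3/2$}

For a word $I=m_1\dots m_{|I|}$ put $X^I=X_{m_1}\cdots X_{m_{|I|}}$, and define
\[
\|f\|_{H^s}^2=\sum_{|I|\le s}\int_\Sigma|X^If|^2dx,\qquad \|f\|_r=\sum_I\frac{r^{|I|}}{|I|!}\sup_\Sigma|X^If| .
\]
In $\|\cdot\|_r$ we also sum over components. A function is analytic exactly when $\|f\|_r<\infty$ for some $r>0$. The Leibniz rule gives $\|fg\|_r\le\|f\|_r\|g\|_r$. Since $\sum_m\|X_mf\|_r=\partial_r\|f\|_r$ and $\|f\|_r$ is convex in $r$, we also have $\|X_mf\|_{r'}\le\|f\|_r/(r-r')$ for $r'<r$.

\begin{lemma}
Consider a system of the form (\ref{normal}) with data $\tilde U_0$ at $\sigma_0$, where $\|\tilde U_0\|_r\le\Lambda$. Suppose that $\sigma^{1-\delta}L^m$ and $\sigma^{1-\delta}L$ are analytic for $\sigma>0$, and that for each $r'\le r$ they are bounded and Lipschitz in $\tilde U$, with constant $\Lambda$, on the ball $\|\tilde U-\tilde U_0\|_{r'}<R$. If $\sigma_0$ is small, depending only on $r,R,\Lambda,\delta$, there is a unique solution on $[0,\sigma_0]$ that is continuous in $\|\cdot\|_{r/2}$ and stays in the ball. It is analytic for $\sigma>0$.
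\end{lemma}

\begin{proof}
Nishida's theorem \cite{N} concerns equations $df/dt=\mathcal F(t,f)$, $f(0)=0$, in a scale of Banach spaces. It assumes that $\mathcal F$ is continuous and that, on balls of radius $R$ and for $r''<r'<r$,
\[
\|\mathcal F(t,f)-\mathcal F(t,g)\|_{r''}\le\frac{C\|f-g\|_{r'}}{r'-r''},\qquad \|\mathcal F(t,0)\|_{r'}\le\frac{C}{r-r'}.
\]
It gives a unique solution with $\|f\|_{r'}<R$ for $|t|<c(r-r')$, where $c>0$ depends only on $C,R,r$.

Decrease $\delta$ slightly, so that the rescaled coefficients are continuous at $\sigma=0$, and take $t=\sigma_0^\delta-\sigma^\delta$ and $f=\tilde U-\tilde U_0$. The hypotheses follow from the two properties of the norms above, and the required interval has length $\sigma_0^\delta$. Near any $\sigma>0$ the solution agrees, by uniqueness, with the classical Cauchy--Kovalevskaya solution.
\end{proof}

\begin{theorem}
Let $\alpha\ge1$ and $M,r>0$. There is a $\sigma_*>0$ with the following property. Suppose that a solution of the Einstein--Euler equations is given near a level set $\{\sigma=\sigma_0\}\simeq\Sigma$ with $\sigma_0\le\sigma_*$, and that on this set one of the following holds.

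(a) $\ep=+1$, the solution is smooth, $\|U\|_{H^4}+\|V\|_{H^3}+\sup|1/\theta|\le M$ and $\sup|b/\theta|\le\frac12$.

(b) $\ep=\pm1$, the solution is analytic, $\|\tilde U\|_r+\|1/\theta\|_r\le M$ and $\|b/\theta\|_r\le\frac12$.

\noindent Then the solution extends to $(0,\sigma_0]\times\Sigma$ and has a sudden singularity of Friedmann type. As $\sigma\to0$, $\tilde U$ converges in $C^1(\Sigma)$, so the Weyl tensor stays bounded, and the pressure obeys (\ref{rate}). The metric extends continuously to $\tau=0$, which is spacelike and orthogonal to the flow.

In case (b), if $\alpha=n_1/n_2$ with $n_1,n_2$ positive integers, then $\tilde U$, $\rho$ and $\sigma P$ are convergent power series in $\tau^{1/(n_1+n_2)}$ with coefficients analytic in $x$.
\end{theorem}

\begin{proof}
\emph{Case (a).} The system for $U$ has the form
\begin{equation}
\mathcal A^0\partial_\sigma U+\mathcal A^mX_mU=\frac{q'}{q}\,(\Pi U+Q)+\mathcal R. \label{sym}
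\end{equation}
Here $\Pi$ is the projection onto $b$, and the only nonzero entries of $Q$ are $b_ib_j/\theta$ in the equations for $\chi_{ij}$. By (\ref{bian}) and (\ref{bform}) the matrices are symmetric. The matrix $\mathcal A^0-1$ is linear in $b/\theta$ and in $\sigma V/\theta=b/(c_s\theta)$, and its norm is at most $|b/\theta|$. By (\ref{coef}), $\mathcal A^m$ and $\mathcal R$ are polynomials in $U$ and $1/\theta$ with coefficients $O(\ell)$.

Suppose that the solution exists on $(\sigma_1,\sigma_0]$, with $\sigma_1>0$, and that it satisfies there
\begin{equation}
\|U\|_{H^4}\le4M,\qquad\|V\|_{H^3}\le2M,\qquad|1/\theta|\le2M,\qquad|b/\theta|\le\tfrac34. \label{boot}
\end{equation}
The constants $C$ below depend on $M$, but not on $\sigma_0$ or $\sigma_1$.

We first estimate the $\sigma$-derivatives. The space $H^3$ is an algebra, and $\|X_mV\|_{H^3}\le\|b\|_{H^4}/q\le C\ell$. Since $X_mV$ has bounded coefficients in (\ref{normal}), that equation and $\partial_\sigma b=q\,\partial_\sigma V+q'V$ give
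\begin{equation}
\|\partial_\sigma\tilde U\|_{H^3}+\|\partial_\sigma U\|_{H^3}\le C\ell. \label{low}
\end{equation}
In particular $\sup|\partial_\sigma\mathcal A^0|\le C\ell$.

Next, $\sup|b|\le Cq$, so the Moser product inequality \cite{T} gives
\[
\|Q\|_{H^4}\le C\sup|b|\le Cq,\qquad\text{and hence}\qquad\|(q'/q)Q\|_{H^4}\le C\ell .
\]
For $|I|\le4$ the commutators satisfy
\[
\|[X^I,\mathcal A^0]\partial_\sigma U\|_{L^2}\le C\|\mathcal A^0\|_{H^4}\|\partial_\sigma U\|_{H^3}\le C\ell,\qquad
\|[X^I,\mathcal A^mX_m]U\|_{L^2}\le C\ell .
\]
Let $\mathcal E=\sum_{|I|\le4}\int\langle X^IU,\mathcal A^0X^IU\rangle\,dx$. Applying $X^I$ to (\ref{sym}) and integrating by parts, we obtain
\[
\frac{d\mathcal E}{d\sigma}\ge2\,\frac{q'}{q}\,\|b\|_{H^4}^2-C\ell\ge-C\ell,
\]
where the last step uses (\ref{ell}). Integration towards smaller $\sigma$ gives
\[
\|U\|_{H^4}^2\le4\mathcal E\le6M^2+C\sigma_0^\delta .
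\]
By (\ref{low}), $V$, $b$ and $\theta$ change by at most $C\sigma_0^\delta$ in $H^3$. So for small $\sigma_*$ all the bounds (\ref{boot}) hold strictly, with a fixed margin.

On $(\sigma_1,\sigma_0]$ the system (\ref{sym}) is regular and $U$ is bounded in $C^1$. All higher Sobolev norms therefore stay bounded \cite{T}, and $U$ extends smoothly to $\sigma_1$. The matrix $e_i^m$ solves a linear equation and remains invertible, so the metric extends too. Moreover
\[
N^2-c_s^2|\beta|^2=q^4\sigma^{-2}(\theta^2-|b|^2)>0,\qquad c_s>1,
\]
so the level set $\sigma=\sigma_1$ is spacelike for both cones. The local theory continues the solution past it. Hence the solution exists, and satisfies (\ref{boot}), for all $\sigma\in(0,\sigma_0]$. By (\ref{low}), $\tilde U$ converges in $H^3\subset C^1$.

\emph{Case (b).} Choose $R$ small in terms of $M$, and then $\sigma_*$ so small that $q$ varies little on $(0,\sigma_*]$. On the ball of radius $R$, the inverses of $\theta$, of $1-\ep|b|^2/\theta^2$ and of the matrix in (\ref{bian}) are given by uniformly convergent Neumann series. By (\ref{ell}) the Lemma applies to (\ref{normal}).

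The resulting frame defines an analytic metric on $(0,\sigma_0]\times\Sigma$, with $u=e_0$ and $\rho=\rho(\sigma)$. Near $\sigma_0$ it agrees with the given solution. The Einstein--Euler equations, and the relations that define $\tilde U$ in terms of the geometry, are analytic identities. They therefore hold on the whole region.

\emph{The limit.} In both cases $\theta\to\theta_s(x)\ne0$, which gives (\ref{rate}). In the coordinates $(\tau,x)$ we have $e_0=\pm\partial_\tau$ and $e_i=(e_i\tau)\partial_\tau+e_i^mX_m$, where
\[
e_i\tau=\beta_i/|N|+e_i^mX_m\tau=O(\sigma)+O(\tau).
\]
The matrix $e_i^m$ has an invertible limit because $\chi/N$ is integrable. This proves the statement about the metric.

Finally let $\alpha=n_1/n_2$ and $\zeta=\sigma^{1/n_1}$. By (\ref{q}), the functions $\rho$, $\sigma P$, $q^2$, $q^{-2}d\sigma/d\zeta$ and $qq'\,d\sigma/d\zeta$ are analytic at $\zeta=0$. So (\ref{normal}) is a Cauchy--Kovalevskaya system in $\zeta$, and by uniqueness $\tilde U$ is analytic in $(\zeta,x)$ up to $\zeta=0$. Then $\tau=\int_0^\sigma\sigma q^{-2}|\theta|^{-1}d\sigma$ equals $\zeta^{n_1+n_2}$ times a positive analytic function. Hence $\zeta$ is analytic in $(\tau^{1/(n_1+n_2)},x)$.
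\end{proof}

The data in Theorem 1 need not be close to a symmetric solution. For $\alpha>1$ the condition on $b/\theta$ follows from the others, since $q\to0$. Applied near a Friedmann model, the theorem gives stability.

\begin{corollary}
Consider a Friedmann sudden singularity with $n\le3/2$ and any curvature $k$.

(a) Let $\ep=+1$, and fix a slice on which (\ref{eos}) applies. All smooth data $(\gamma,K)$ close enough to the Friedmann data in $H^s$, with $s$ a fixed large integer, develop a sudden singularity of Friedmann type.

(b) Let $\ep=\pm1$, and fix a small complex neighbourhood of $\Sigma$. On every slice near enough to the singularity, the same holds for all holomorphic data uniformly close enough to the Friedmann data on that neighbourhood.
\end{corollary}

\begin{proof}
Take $X_m$ orthonormal for the metric of constant curvature. In the Friedmann model $e_i^m=\delta_i^m/a$, $a\Gamma$ is independent of time, $\chi_{ij}=(\dot a/a)\delta_{ij}$, and $V=W=E=B=0$. The hypotheses of Theorem 1 thus hold strictly, with $M$ independent of $\sigma_0$.

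Fix $\sigma_0\le\sigma_*$. By continuous dependence, nearby solutions contain the level set $\sigma=\sigma_0$ and satisfy the hypotheses on it. In case (b) we take $\sigma_0$ to be the Friedmann value on the initial slice. The level set then lies in an arbitrarily thin slab around that slice. So the complex neighbourhood shrinks only by a fixed factor, and $r$ can be chosen independently of $\sigma_0$.
\end{proof}

\section{Instability for $n>3/2$}

Now let $\alpha<1$, so that $q\to\infty$. The Euler equations imply Kelvin's theorem in the form
\begin{equation}
i_u\Omega=0,\qquad\Omega=d(u^\flat/\sigma). \label{kelvin}
\end{equation}
Thus $\Omega$ is transported by the flow, and the vorticity vanishes wherever $\Omega$ does.

\begin{theorem}
Let $\alpha<1$ and $\ep=\pm1$. Every smooth solution with a sudden singularity of Friedmann type is irrotational.
\end{theorem}

\begin{proof}
Since $\chi/N$ is bounded, (\ref{comm}) shows that $e_i^m$ and its inverse are bounded. Let $dx$ be the volume form dual to the $X_m$, and put $d\nu=|\det e_i^m|^{-1}dx$. The spacetime volume element is $|N|^{-1}d\sigma\,d\nu$.

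Consider the vector field $\xi=\theta u-A$. We have $\nabla\cdot A=\sigma^{-1}D_i\beta_i$, so the trace of (\ref{ray}) gives
\[
\nabla\cdot\xi=\theta^2-\chi_{ij}\chi_{ji}-\tfrac12(\rho+3P).
\]
Also $\xi(\sigma)/N=\theta-\ep|b|^2/\theta$. The divergence theorem therefore yields
\[
\frac{d}{d\sigma}\int_\Sigma\Big(\theta-\frac{\ep|b|^2}{\theta}\Big)d\nu=\int_\Sigma\frac{\ep\sigma}{q^2\theta}\Big(\theta^2-\chi_{ij}\chi_{ji}-\tfrac12(\rho+3P)\Big)d\nu .
\]
The right side is $O(q^{-2})$, and so is bounded. Since $\theta$ is bounded and has one sign, $b$ is bounded in $L^2$. Hence $V=b/q\to0$ in $L^2$.

Let $p$ be the pull-back of $u^\flat/\sigma$ to the level sets of $\sigma$. From $g(u,e_i)=0$ we get
\[
e_i^mp_m=\frac{\beta_i}{\sigma N}=\frac{\ep V_i}{\theta},
\]
so $p\to0$ in $L^2$, and $dp\to0$ in the sense of distributions. By (\ref{kelvin}), $dp$ does not depend on $\sigma$. Thus $dp=0$, and together with $i_u\Omega=0$ this gives $\Omega=0$.
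\end{proof}

Every Friedmann model with $n>3/2$ is therefore unstable. To see this, replace $K$ by $K+\kappa K'$, where $K'$ is analytic and $d(\operatorname{div}K')\ne0$. By the momentum constraint, on the initial slice
\[
d(v^\flat/\sigma)=\pm\kappa(\sigma w)^{-1}d(\operatorname{div}K')+O(\kappa^2).
\]
So for all small $\kappa\ne0$ the flow rotates, and it cannot end in a singularity of Friedmann type. In the flat case we can say what happens instead.

\begin{theorem}
Let $\alpha<1$, and consider a flat Friedmann model on the torus with a future sudden singularity. On any slice near enough to the singularity there are arbitrarily small analytic perturbations with the following behaviour.

(a) If the model expands ($\ep=-1$), then $P\sim c\,\tau^{-1/2}$ with $c\ne0$. This law, with $c=c(x)$, also holds for all sufficiently small analytic perturbations of the new solution, prescribed near enough to its singularity.

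(b) If the model contracts ($\ep=+1$), then $u(P)$ diverges while $P$ is still finite.
\end{theorem}

\begin{proof}
Use the coframe
\[
\omega^1=\cos x^3dx^1+\sin x^3dx^2,\qquad\omega^2=-\sin x^3dx^1+\cos x^3dx^2,\qquad\omega^3=dx^3,
\]
whose dual fields $X_m$ are divergence free. Keep $\gamma$ flat, and add $\kappa(\omega^2\otimes\omega^3+\omega^3\otimes\omega^2)$ to $K$. The divergence of this term is a nonzero multiple of $\kappa\omega^1$. The solution is a tilted model of Bianchi type VII$_0$,
\[
g=-dt^2+\gamma_{mm'}(t)\,\omega^m\omega^{m'},\qquad u^\flat=-u^0dt+\sigma p_m(t)\,\omega^m,
\]
and initially $0<|p|=O(\kappa)$.

Suppose that $(\gamma,K)$ lies in a small fixed neighbourhood of the Friedmann limit and that $|p|\le1$. The spatial stress is $\sigma^2w\,p\otimes p+P\gamma$, so the evolution equations and (\ref{kelvin}) give
\begin{equation}
\dot\gamma=2K,\qquad|\dot K|\le C/\sigma,\qquad|\dot p|\le C|p|. \label{ode}
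\end{equation}
The conservation law $\nabla\cdot(\sigma wu)=0$ reads $\dot\Phi=-\tr K$, where
\[
\Phi=\ln\frac{\sigma wu^0}{P_0}=-\ep\int_0^\sigma\frac{s\,ds}{q(s)^2}+\frac12\ln(1+\sigma^2|p|^2).
\]
It follows that
\begin{equation}
\Phi_\sigma\,\dot\sigma=-\tr K+O(\sigma^2),\qquad\Phi_\sigma=\sigma\Big(\frac{|p|^2}{1+\sigma^2|p|^2}-\frac{\ep}{q^2}\Big). \label{phi}
\end{equation}
For small $\kappa$, $\sigma$ initially decreases from a value $\sigma_0$. As long as $\Phi_\sigma\neq0$ it continues to decrease, with $|dt/d\sigma|\le C\sigma$. By (\ref{ode}), the total variations of $\gamma$, $K$ and $\ln|p|$ are then $O(\sigma_0)$, so our supposition persists if $\sigma_0$ is small.

If $\ep=+1$, then $\Phi_\sigma$ starts negative. Since $q^{-2}\to0$ while $|p|$ stays away from zero, $\Phi_\sigma$ vanishes at some $\sigma>0$. There $\dot\sigma\to-\infty$ by (\ref{phi}), which proves (b).

If $\ep=-1$, then $\Phi_\sigma>0$ throughout, and $\sigma$ reaches zero in finite time. Let $K_s>0$ and $p_s\ne0$ be the limits of $\tr K$ and $p$. By (\ref{phi}), $\sigma\dot\sigma\to-K_s/|p_s|^2$, and so
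\[
P\sim P_0|p_s|\,(2K_s\tau)^{-1/2}.
\]

It remains to prove that this law is stable. Put $Z=\sigma N$ and $\mu=\ep q^{-2}$, so that $\theta=\mu Z$, and take as unknowns $(e_i^m,\Gamma,\hat\chi,E,B,\beta,Z)$. We multiply the evolution equations by $\sigma$, noting that $\sigma e_0=Z\partial_\sigma$. The second equation of (\ref{comm}) and the trace of (\ref{ray}) become
\begin{align*}
Z\partial_\sigma\beta_i-\beta_i\partial_\sigma Z&=e_i^mX_mZ-\sigma\chi_{ij}\beta_j,\\
\mu Z\partial_\sigma Z-\beta_i\partial_\sigma\beta_i&=e_i^mX_m\beta_i-\Gamma_{iij}\beta_j-\mu'Z^2-\sigma\big(\chi_{ij}\chi_{ji}+\tfrac12(\rho+3P)\big).
\end{align*}
The determinant of this system is $Z^2\Delta$, where $\Delta=\mu Z^2-|\beta|^2$. The trace-free part of (\ref{ray}) then gives $\partial_\sigma\hat\chi$. The equations for $e_i^m$, $\Gamma$, $E$ and $B$ have bounded coefficients, and their matrix of $\sigma$-derivatives is $Z+O(\sigma)$. The only unbounded coefficient is $\mu'=O(\sigma^{1/\alpha-2})$, which is integrable because $\alpha<1$. So the Lemma applies whenever the unknowns, $1/Z$ and $1/\Delta$ are bounded in $\|\cdot\|_r$.

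On the homogeneous solution, with an invariant frame, these quantities do not depend on $x$. They are bounded as $\sigma\to0$, for the following reasons.
\begin{itemize}
\item We have $Z=\sigma u^0\dot\sigma\to-K_s/|p_s|^2$ and $|\beta|^2=N^2-\dot\sigma^2\to K_s^2/|p_s|^2$, while $\mu\to0$.
\item The only unbounded term in $\nabla u$ is $\dot\sigma\,dt\otimes p$. Since $e_i(t)=O(\sigma)$, $\chi$ is bounded.
\item The Gauss--Codazzi equations express the Weyl tensor in terms of $\gamma$, $K$ and the trace-free stress, which is $O(\sigma)$. The boost to the fluid frame is bounded, so $E$ and $B$ are bounded.
\item The variables $e_i^m$ and $\Gamma$ solve linear equations in $t$ with integrable coefficients.
\end{itemize}
Arguing as in Theorem 1(b) and the Corollary, all nearby analytic data on a late enough slice give solutions that reach $\sigma=0$, with $Z\to Z_s(x)\ne0$. Then $\tau\sim\sigma^2/(2|Z_s|)$ and $P\sim P_0(2|Z_s|\tau)^{-1/2}$.
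\end{proof}

\section{Discussion}

The threshold has a simple interpretation. In the series of \cite{BCT2} the peculiar velocity decays like $\tau^{2-n}$, so the kinetic energy $w|v|^2$ also decays like $\tau^{2-n}$. The quantity that controls the pressure, $\rho-\rho_s$, decays like $\tau^{n-1}$. The kinetic energy is the smaller of the two for $n<3/2$ and the larger for $n>3/2$. Being quadratic in the perturbation, it does not appear in the linear analysis of \cite{BL}. The Chaplygin example of \cite{BCT1} lies exactly at the threshold, where the field equations are regular in $\sigma$.

We have not treated singularities with $H_s=0$ or non-compact spatial sections. For $dP/d\rho<0$ we make no claim of stability outside the analytic class.

In conclusion, a Friedmann sudden singularity of the fluid (\ref{eos}) is nonlinearly stable precisely when $n\le3/2$. In that range, for rational $n$, the fractional series of the isotropic models extend to convergent series for an open set of analytic solutions without symmetry. For $n>3/2$ the Friedmann behaviour is confined to irrotational flows, and arbitrarily small rotation can change the pressure law of a flat expanding model to $\tau^{-1/2}$.

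\begin{thebibliography}{99}
\bibitem{B04} J.~D. Barrow, Class. Quantum Grav. \textbf{21}, L79 (2004); \textbf{21}, 5619 (2004).
\bibitem{BCT1} J.~D. Barrow, S. Cotsakis and A. Tsokaros, \emph{The construction of sudden cosmological singularities}, arXiv:1003.1027.
\bibitem{BCT3} J.~D. Barrow, S. Cotsakis and A. Tsokaros, \emph{Series expansions and sudden singularities}, arXiv:1301.6523.
\bibitem{BCT2} J.~D. Barrow, S. Cotsakis and A. Tsokaros, Class. Quantum Grav. \textbf{27}, 165017 (2010), arXiv:1004.2681.
\bibitem{BC} J.~D. Barrow and S. Cotsakis, \emph{Geodesics at sudden singularities}, arXiv:1307.5005.
\bibitem{BCTr} J.~D. Barrow, S. Cotsakis and D. Trachilis, Eur. Phys. J. C \textbf{80}, 1197 (2020).
\bibitem{BL} J.~D. Barrow and S.~Z.~W. Lip, Phys. Rev. D \textbf{80}, 043518 (2009), arXiv:0901.1626.
\bibitem{F} H. Friedrich, Phys. Rev. D \textbf{57}, 2317 (1998).
\bibitem{CBY} Y. Choquet-Bruhat and J.~W. York, \emph{On H. Friedrich's formulation of the Einstein equations with fluid sources}, arXiv:gr-qc/0202014.
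\bibitem{BO} F. Beyer and T.~A. Oliynyk, Arch. Ration. Mech. Anal. \textbf{248}, 3 (2024).
\bibitem{O} T.~A. Oliynyk, Commun. Math. Phys. \textbf{346}, 293 (2016).
\bibitem{FB} Y. Four\`es-Bruhat, Bull. Soc. Math. France \textbf{86}, 155 (1958).
\bibitem{R} A.~D. Rendall, J. Math. Phys. \textbf{33}, 1047 (1992).
\bibitem{T} M.~E. Taylor, \emph{Partial Differential Equations III}, 2nd ed. (Springer, New York, 2011), chaps. 13 and 16.
\bibitem{MB} R. Maartens and B.~A. Bassett, Class. Quantum Grav. \textbf{15}, 705 (1998), arXiv:gr-qc/9704059.
\bibitem{N} T. Nishida, J. Differential Geom. \textbf{12}, 629 (1977).
\end{thebibliography}

\end{document}
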